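\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\risk}{\operatorname{Risk}}
\newcommand{\cE}{\mathcal E}
\newcommand{\nhc}{n_{\rm HC}}
\newcommand{\nsc}{n_{\rm scan}}

\title{The detection boundary for sparse binary regression\\ with an arbitrary regression function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether a binary response depends on some unknown $k$ of $p$ independent, identically distributed covariates, where $k\le p^{1-\alpha}$ and $\alpha>1/2$. The covariate distribution and the regression function are arbitrary, so the design may be very sparse and interactions of every order are allowed. We prove that every such problem with prevalence bounded away from zero and one has a sharp detection boundary. The minimax risk falls from one to zero within a relative window $O(1/\sqrt{\log p})$ of a critical sample size. We also identify this sample size. It is the point at which some weighted count of tuples of causal covariates exceeds the Poisson standard deviation of the corresponding null count. Thus the heuristic behind Tukey's Higher Criticism, applied to tuples, is always exact. The proof rests on a theorem of Kahn--Kalai type for arbitrarily dependent observations hidden among independent ones. For symmetric regression functions we evaluate the boundary explicitly. This gives the sharp constant for rare variant designs in which every subject carries many variants, at every signal strength.
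\end{abstract}

\section{Introduction}

A global test asks whether a response is related to any of a large number of covariates. When few covariates matter, the answer often changes abruptly with the sample size or the signal strength, and the location of the change is called the detection boundary. It was found for sparse normal mixtures by Ingster (1997) and Donoho and Jin (2004), and for Gaussian linear models by Ingster, Tsybakov and Verzelen (2010) and Arias-Castro, Cand\`es and Plan (2011).

Mukherjee, Pillai and Lin (2015) took up binary regression, with sequencing studies in mind. They found that, in the sparse regime, a design with $r\ll\log p$ carriers per variant can hide signals of any strength. For $r\gg\log p$ they found the sharp constant. Their sharp results concern nearly orthogonal designs, in which almost no subject carries two variants, and they asked what happens for more general designs.

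In an exome or genome wide study, however, $p$ exceeds $n$ and each subject carries many variants. Causal variants then act together. They may cancel, saturate the link or interact. Given the response, the causal columns of the design are dependent, and the problem is no longer a sparse mixture. Sharp boundaries with such dependence have been obtained one model at a time. To our knowledge it was not known whether a sharp boundary always exists, or what determines it.

We answer both questions for random designs with independent, identically distributed covariates. A covariate may be a single variant, or a whole gene with arbitrary correlation among its variants. There are three main results.

First, we consider $k$ arbitrarily dependent observations hidden among $p-k$ independent ones. Tukey's criterion compares an excess count with the square root of its null expectation. We apply it to weighted counts of tuples and call the result the \emph{criticism index}. The index depends only on the law of the $k$ hidden observations, and it ignores all dependence between overlapping tuples. Nevertheless it determines whether detection is possible, up to a universal constant factor in $p$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}).

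Second, in binary regression a constant factor in $p$ costs only a vanishing fraction of the sample. Every regression function therefore has a sharp boundary, located at the sample size where the index crosses $1/2$ (Theorem~\ref{thm:main}). This is our main theorem. It requires no additivity, monotonicity, symmetry or smoothness.

Third, we evaluate the boundary. For every regression function, it is determined up to a constant factor by the mutual informations between the response and subsets of the causal covariates (Proposition~\ref{prop:sandwich}). For symmetric regression functions we obtain the exact constant (Theorem~\ref{thm:hom}). For rare variant designs this resolves the window $r\asymp\log p$, including infinite signal strength (Corollary~\ref{cor:rare}).

We now compare these results with earlier work. Cai and Wu (2014) and Kotekal (2021) treat general sparse mixtures with independent contamination. Arias-Castro, Bubeck and Lugosi (2012) treat equicorrelated Gaussian contamination. Ma, Cai and Li (2021) obtain separation rates for logistic regression with random designs. The closest sharp results are those of Reeves, Xu and Zadik (2019) for Gaussian linear regression at high signal-to-noise ratio, and of Coja-Oghlan et al.\ (2022) for noiseless Bernoulli group testing, improving on Truong, Aldridge and Scarlett (2020). The group testing boundary is known at all polynomial sparsity levels. It is the smaller of a counting threshold and an exhaustive search threshold. Theorem~\ref{thm:hom} shows that, in the sparse regime, this form holds for every symmetric model.

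Our first result is modeled on the expectation thresholds of Kahn and Kalai (2007) and Talagrand (2010); see Frankston et al.\ (2021). There the cost of a cover is its expected count. Here it is a Poisson variance. Mossel et al.\ (2023) relate expectation thresholds to the recovery of planted subgraphs, and Elimelech and Huleihel (2025) study their detection. The principle that a threshold is sharp unless a few coordinates have a visible effect is due to Friedgut (1999). The tools we borrow are credited where they are used.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:index} defines the index and gives the lower bound, and Section~\ref{sec:test} constructs the matching test. Sections~\ref{sec:main} and~\ref{sec:hom} give the boundary for arbitrary and for symmetric regression functions. Section~\ref{sec:disc} discusses limitations. All proofs are in the Supplement at the end.

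\section{Preliminaries}\label{sec:prelim}

We observe $n$ independent subjects $(y_i,x_{i1},\dots,x_{ip})$ with $y_i\in\{0,1\}$. The $x_{ij}$ are independent with a common law $\nu$ on a finite set $\mathcal X$, and $\nu$ has full support. None of our constants depends on $\mathcal X$ or $\nu$. The prevalence $q=\P(y_i=1)$ lies in $[1/B,1-1/B]$ for a fixed $B\ge2$.

A \emph{mechanism} is a nonconstant function $f\colon\mathcal X^k\to[0,1]$ with $\int f\,d\nu^k=q$. Given a finite class $\mathcal F$ of mechanisms, we test
\begin{equation}\label{eq:hyp}
H_0\colon\ \P(y=1\mid x)=q\qquad\text{vs}\qquad H_1\colon\ \P(y=1\mid x)=f(x_{j_1},\dots,x_{j_k}),
\end{equation}
where $f\in\mathcal F$ and the distinct indices $j_1,\dots,j_k$ are unknown. Everything except $B$ may depend on $p$.

The risk of a test is its type I error plus its largest type II error. We write $\risk$, or $\risk(n)$, for the infimum over tests. All tests are asymptotically powerless if $\risk\to1$, and some test is asymptotically powerful if $\risk\to0$.

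Problem \eqref{eq:hyp} is a special case of the following \emph{hidden subset problem}. Let $\mu$ and $Q$ be laws with full support on finite sets $\mathcal Y$ and $\Omega$. Let $\mathcal P$ be a finite class of laws on $\mathcal Y\times\Omega^k$ with first marginal $\mu$. Under the null, $(Y,X_1,\dots,X_p)\sim\mu\otimes Q^p$. Under the alternative, $(Y,X_{j_1},\dots,X_{j_k})\sim P$ for some $P\in\mathcal P$ and some distinct indices, and the other $X_j$ are independent draws from $Q$. In regression, $Y$ is the response vector, $X_j$ is the $j$th column of the design, and $\mathcal P=\{P_f\colon f\in\mathcal F\}$.

\subsection{Notation}
Expectation under the null is $\E_0$. Norms and inner products are in $L^2$ of the null law. We write $[k]=\{1,\dots,k\}$ and $(k)_u=k(k-1)\cdots(k-u+1)$. For an ordered tuple $U$ of distinct elements of $[k]$, the likelihood ratio of one subject is
\[
\ell_{f,U}(y,x_U)=\P_f(y\mid x_U)/\P_0(y)\in[0,B].
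\]
For such a function $\ell$, put $\chi^2(\ell)=\E_0(\ell-1)^2$ and $I(\ell)=\E_0\,\ell\log\ell$. When there is one mechanism we write $\ell_U$ and $I_U=I(\ell_U)$. Thus $I_U$ is the mutual information between $y$ and $x_U$.

\section{The criticism index and nondetectability of signals}\label{sec:index}

This section and the next concern the hidden subset problem, with any $1\le k\le p$.

\begin{defn}
A \emph{weight system} is a sequence $g=(g_1,\dots,g_k)$, where $g_u(y,\omega_1,\dots,\omega_u)$ is real and symmetric in the $\omega$'s. For $m>0$, set
\[
N_g=\sum_{\varnothing\ne U\subset[k]}g_{|U|}(Y,X_U),\qquad V_m(g)=\sum_{u=1}^k\frac{m^u}{u!}\|g_u\|^2 .
\]
The \emph{criticism index} is
\begin{equation}\label{eq:tau}
\tau_m=\sup_{g\ge0}\Big\{\min_{P\in\mathcal P}\E_P\min(1,N_g)-\tfrac14V_m(g)\Big\}.
\end{equation}
The \emph{centered index} $\tau_m^\circ$ is the same supremum taken over degenerate $g$, that is, over $g$ whose $Q$-integral in each $\omega$ variable vanishes.
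\end{defn}

Both indices lie in $[0,1]$. To interpret them, take a set $\mathcal A$ of $u$-tuples and put $g_u=\mathbf 1_{\mathcal A}/N$. Then $N_g\ge1$ says that the hidden observations contain at least $N$ tuples from $\mathcal A$. Also $V_p(g)$ is essentially the expected null count of such tuples divided by $N^2$. For $u=1$ this is Tukey's comparison, and for $N=1$ it is the union bound behind a scan test.

The index has a dual description. A \emph{truncation} consists of a prior $\pi$ on $\mathcal P$ and functions $h_P\colon\mathcal Y\times\Omega^k\to[0,1]$. It defines the measure $\widetilde P=\sum_P\pi(P)h_PP$, whose total mass we call $M$. Let $L_u$ be the density, relative to the null, of $(Y,X_U)$ under $\widetilde P$, where $U$ is a uniformly random ordered $u$-tuple of distinct indices. Given $Y$, write the Hoeffding decomposition of $L_u$ as
\[
L_u=\sum_{J\subset[u]}\psi_{|J|}(Y,X_J).
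\]
The $\psi_j$ are degenerate for $j\ge1$ and do not depend on $u$, and $0\le\psi_0\le1$. Define
\[
c_u(m)=\frac{(k)_u^2}{u!\,m^u},\qquad \cE_m=\sum_{u\ge1}c_u(m)\|L_u\|^2,\qquad \cE^\circ_m=\sum_{u\ge1}c_u(m)\|\psi_u\|^2 .
\]

\begin{prop}\label{prop:dual}
With minima over truncations, $\tau_m=\min(1-M+\cE_m)$ and $\tau^\circ_m=\min(1-M+\cE_m^\circ)$. Moreover,
\[
\tau_m^\circ\le\tau_m\le\tau_m^\circ+2(e^{k^2/m}-1).
\]
\end{prop}

Centering is therefore immaterial when $k\ll\sqrt p$ and $m\asymp p$. The lower bound now follows from Ingster's truncated second moment method.

\begin{theorem}\label{thm:lower}
In every hidden subset problem,
\[
\risk\ge\max\Big\{\tfrac34\big(1-\tau^\circ_{p/3}\big),\ 1-2\big(\tau^\circ_{p/3}\big)^{1/2}\Big\}.
\]
\end{theorem}

\section{Tests}\label{sec:test}

The converse is less evident. The null variance of the raw count can far exceed $V_p(g)$, because tuples overlap. Centering removes this difficulty. Under the alternative, however, tuples that mix hidden and null observations might then cancel the contribution $N_g$. We make no attempt to bound their variance. We show instead that nearly exact cancellation is unlikely.

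Fix a degenerate $g$ and an order $u$. Give each $j\in[p]$ an independent uniform color $\sigma(j)\in[u]$. Let $\gamma_j(\omega)\sim N(0,Q(\omega))$ be independent over $j\in[p]$ and $\omega\in\Omega$. Define signed measures on $\Omega$, and a multilinear form in them, by
\[
D_a=\sum_{j\colon\sigma(j)=a}(\delta_{X_j}+\gamma_j),\qquad
F_u=\sum_{\omega_1,\dots,\omega_u}g_u(Y,\omega_1,\dots,\omega_u)\prod_{a=1}^uD_a(\omega_a).
\]
With $K_0=4\cdot9^4$, the \emph{tuple criticism statistic} is
\begin{equation}\label{eq:T}
\mathsf T_g=\sum_{u=1}^kK_0^u\Big(\frac{u^u}{u!}\Big)^2\,\E_{\sigma,\gamma}F_u^2 .
\end{equation}
The expectation is over the colors and the Gaussian variables only. The test rejects when $\mathsf T_g$ is large.

\begin{theorem}\label{thm:upper}
Let $C_0=2eK_0$. In every hidden subset problem, tests based on \eqref{eq:T} give
\[
\risk\le6\big(1-\tau^\circ_{C_0p}\big)^{1/5}.
\]
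\end{theorem}

\begin{rem}
By Theorems~\ref{thm:lower} and~\ref{thm:upper}, $\tau^\circ_{C_0p}\to1$ is sufficient for a powerful test to exist, and $\tau^\circ_{p/3}\to1$ is necessary. The gap is a universal factor in $p$, with no logarithm and no dependence on $k$. Random coloring is a standard device in decoupling [de la Pe\~na and Gin\'e (1999)] and in color coding [Alon, Yuster and Zwick (1995)]. Our use of negative moments was suggested by the small ball inequality of Carbery and Wright (2001), although we need only a one-dimensional estimate.
\end{rem}

\section{Detection boundary and asymptotic analysis for arbitrary mechanisms}\label{sec:main}

We return to \eqref{eq:hyp} and write $\tau_m(n)$ for the index with $n$ subjects. It is nondecreasing in $n$, because a weight system may ignore a subject. Define
\[
n^*=\min\{n\colon\tau_p(n)\ge1/2\}.
\]
We impose one condition on the size of the class.
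\begin{itemize}
\item[(C)] For each $u$, the set $\mathcal L_u=\{\ell_{f,U}\colon f\in\mathcal F,\ |U|=u\}$ has at most $p^{Ku}$ elements.
\end{itemize}
Every single mechanism satisfies (C) with $K=1$. Every class of at most $p^{K-1}$ mechanisms satisfies it too. So do some exponentially large classes. For example, each causal gene may enter a fixed function through an unknown one of $p^{K-1}$ identically distributed scores.

\begin{theorem}\label{thm:main}
Let $k\le p^{1-\alpha}$ with $1/2<\alpha\le1$, and assume {\rm(C)}. There are $c,C>0$, depending only on $\alpha$, $B$ and $K$, such that for all $\delta\in(0,1)$:
\begin{enumerate}
\item If $n\le(1-\delta)n^*$, then $\risk(n)\ge1-Cp^{-c\delta^2}$ and $\tau_p(n)\le Cp^{-c\delta^2}$.
\item If $n\ge(1+\delta)n^*$, then $\risk(n)\le Cp^{-c\delta^2}$, and a tuple criticism test attains this bound.
\end{enumerate}
\end{theorem}

Thus, whenever $\delta\sqrt{\log p}\to\infty$, all tests are asymptotically powerless at $(1-\delta)n^*$ and a tuple criticism test is asymptotically powerful at $(1+\delta)n^*$. The following proposition closes the gap between Theorems~\ref{thm:lower} and~\ref{thm:upper}. It says that an index which is not close to one becomes close to zero when a small fraction of the subjects is removed.

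\begin{prop}\label{prop:boost}
Under the assumptions of Theorem~\ref{thm:main}, let $m,m'\in[p/3,C_0p]$, $0<\delta\le1/2$ and $n'\le(1-\delta)n$. Then
\[
(1-\tau_m(n))^2\,\tau_{m'}(n')\le Cp^{-c\delta^2}.
\]
\end{prop}

The order of magnitude of $n^*$ has a simple expression for every mechanism.

\begin{prop}\label{prop:sandwich}
Let $\mathcal F=\{f\}$ and $k\le p^{1-\alpha}$ with $\alpha>1/2$. Put
\[
n_0=\log p\,\min_{U\ne\varnothing}\frac{|U|}{I_U},\qquad
c_{\alpha,B}=\sup_{0<s\le1}\frac{\alpha s-(1-\alpha)}{s(1+B^2s)}>0.
\]
Then $(c_{\alpha,B}-o(1))\,n_0\le n^*\le(1+o(1))\,n_0$. In particular, $n^*\sim n_0$ if $k=p^{o(1)}$.
\end{prop}

\section{Detection boundary and asymptotic analysis for homogeneous mechanisms}\label{sec:hom}

\subsection{The exact constant}

\begin{defn}
A mechanism $f$ is \emph{homogeneous} in either of two cases:
\begin{itemize}
\item[(a)] $f$ is symmetric in its $k$ arguments;
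\item[(b)] $k$ is even, $f$ is symmetric in each half of its arguments, and exchanging the halves turns $f$ into $1-f$.
\end{itemize}
\end{defn}

Case (b) covers equal numbers of harmful and protective variants under a symmetric link. Write $I=I_{[k]}$ and $\Lambda(s)=\log\E_0\ell_1^{1+s}$, and define
\[
\nhc=\log p\,\max_{0<s\le1}\frac{\alpha s-(1-\alpha)}{\Lambda(s)},\qquad \nsc=\frac{\alpha k\log p}{I},
\]
with $\nhc=\infty$ if $\ell_1\equiv1$.

\begin{theorem}\label{thm:hom}
Let $k=p^{1-\alpha}$ with $\alpha\in(1/2,1)$ fixed. For any covariate law and any homogeneous mechanism $f$, with $\mathcal F=\{f\}$,
\[
n^*\sim\min(\nhc,\nsc).
\]
\end{theorem}

The first term comes from counting single covariates and the second from searching for all $k$ at once. Tuples of intermediate size do not improve on both.

\subsection{Rare variant designs}

Let $x_{ij}\sim\mathrm{Bernoulli}(\lambda/k)$ with $\lambda>0$ fixed. On average, a subject carries $\lambda p^\alpha$ variants, of which $\lambda$ are causal. A variant has $r=n\lambda/k$ carriers on average. Let $\theta$ be a distribution function with $\theta(z)+\theta(-z)=1$, and let
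\[
f(x)=\theta\Big(A\sum_{j\le k/2}x_j-A\sum_{j>k/2}x_j\Big).
\]
Here $A\in(0,\infty]$ is fixed, $\theta(A)>1/2$, and $A=\infty$ means the pointwise limit. Let $\zeta$ be the difference of two independent Poisson$(\lambda/2)$ variables, and let $H$ be the binary entropy function. Put
\[
v=2\E\theta(A(\zeta+1))-1,\quad I_\infty=\log2-\E H(\theta(A\zeta)),\quad
\varphi_s(v)=\frac{(1+v)^{1+s}+(1-v)^{1+s}}2-1 .
\]

\begin{cor}\label{cor:rare}
For $k=p^{1-\alpha}$ with $1/2<\alpha<1$, the critical number of carriers per variant is
\[
r^*\sim\log p\cdot\min\Big\{\max_{0<s\le1}\frac{\alpha s-(1-\alpha)}{\varphi_s(v)},\ \frac{\alpha\lambda}{I_\infty}\Big\}.
\]
\end{cor}

\begin{rem}
Let $\rho^*(\alpha)$ be the Ingster--Donoho--Jin curve, equal to $\alpha-1/2$ for $\alpha\le3/4$ and to $(1-\sqrt{1-\alpha})^2$ otherwise. The constant in Corollary~\ref{cor:rare} has three instructive limits.
\begin{enumerate}
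\item As $A\to0$ with $\theta'(0)>0$, it gives $r^*A^2/\log p\to2\rho^*(\alpha)/(4\theta'(0)^2)$. This is the constant that Mukherjee, Pillai and Lin (2015) found for nearly orthogonal designs.
\item For $A=\infty$ and $\lambda\to0$, it gives $r^*/\log p\to\max_s(\alpha s-1+\alpha)/(2^s-1)$. For these random designs, this is the exact form of their $\log p$ barrier.
\item For $A=\infty$ and $\lambda\to\infty$, it gives $r^*/(\lambda\log p)\to\min\{\pi\rho^*(\alpha),\alpha/\log2\}$. The second term is smaller when $\alpha>0.863$. There, dependence among the causal columns moves the boundary strictly below the single variant threshold.
\end{enumerate}
\end{rem}

\section{Discussions}\label{sec:disc}

With independent covariates, sharp detection boundaries in the sparse regime do not rely on additivity or on a Gaussian approximation. They exist for every mechanism, and one counting criterion locates all of them.

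The results have several limitations. Like an expectation threshold, $n^*$ is defined in general by an optimization problem. We evaluate it exactly for homogeneous mechanisms and for $k=p^{o(1)}$, and otherwise up to a constant factor. The test uses $\nu$, $q$ and $\mathcal F$, and we do not claim that it can be computed in polynomial time. Correlation is unrestricted within a gene, but genes are independent and identically distributed, so arbitrary fixed designs are not covered. Finally, Theorems~\ref{thm:lower} and~\ref{thm:upper} hold for every $k$, whereas Theorem~\ref{thm:main} needs $\alpha>1/2$ and a prevalence bounded away from $0$ and $1$.

\appendix
\section{Supplement: proofs}

For every function $\ell=\ell_{f,U}$ and every $s\in[0,1]$,
\begin{gather}
\E_0\,\ell\log^2\ell\le\chi^2(\ell)\le2BI(\ell),\qquad \E_0\sqrt\ell\le1-\frac{\chi^2(\ell)}{8B},\label{eq:el1}\\
sI(\ell)\le\log\E_0\ell^{1+s}\le s(1+B^2s)I(\ell).\label{eq:el2}
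\end{gather}
The first line follows from $t\log^2t\le(t-1)^2\le2B(t\log t-t+1)$ and $(t-1)^2\le4B(\sqrt t-1)^2$ on $[0,B]$. The second follows from Jensen's inequality, the bound $t^{1+s}\le t+st\log t+\frac12Bs^2t\log^2t$ and the first line.

\subsection{Proof of Proposition~\ref{prop:dual}}

Since $\min(1,N)=\min_{0\le h\le1}(1-h+hN)$,
\[
\min_P\E_P\min(1,N_g)=\min_{\pi,h}\Big(1-M+\int N_g\,d\widetilde P\Big).
\]
By symmetry of $g_u$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pair}
\int N_g\,d\widetilde P=\sum_{u\ge1}\binom ku\langle g_u,L_u\rangle\le\sqrt{V_m(g)\,\cE_m}.
\end{equation}
The resulting objective in \eqref{eq:tau} is concave in $g$. It is affine in the variables $(\pi(P),\pi(P)h_P)_P$, which range over a compact convex set. The minimax theorem therefore lets us maximize over $g$ first. The maximizer is $g_u=2(k)_um^{-u}L_u\ge0$, which gives $1-M+\cE_m$. For degenerate $g$, replace $L_u$ by $\psi_u$.

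Clearly $\cE_m^\circ\le\cE_m$. Conversely, $\|L_u\|^2=\sum_j\binom uj\|\psi_j\|^2$ and
\[
\sum_{u\ge j}c_u(m)\binom uj=c_j(m)\sum_{i\ge0}\frac{(k-j)_i^2}{i!\,m^i}\le c_j(m)e^{k^2/m}.
\]
Omitting the term $u=j=0$ gives $\cE_m\le e^{k^2/m}\cE_m^\circ+e^{k^2/m}-1$. Apply this to the minimizer for $\tau_m^\circ$, for which $\cE_m^\circ\le1$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Take a truncation with $1-M+\cE^\circ=\tau^\circ$ at $m=p/3$. Draw $P$ from $\pi$ and draw the hidden indices uniformly. The likelihood ratio of this mixture is at least
\[
\widetilde L=\psi_0+\Delta,\qquad \Delta=\sum_{J\subset[p],\,1\le|J|\le k}\frac{(k)_{|J|}}{(p)_{|J|}}\psi_{|J|}(Y,X_J).
\]
Hence $\risk\ge\E_0\min(1,\widetilde L)$. We have $\E_0\psi_0=M$ and $\E_0(\Delta\mid Y)=0$. By orthogonality and $(p)_u\ge(p/e)^u$,
\[
\E_0\Delta^2=\sum_{u\ge1}\frac{(k)_u^2}{u!\,(p)_u}\|\psi_u\|^2\le\cE^\circ.
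\]
The inequality $\min(1,t)\ge t-t^2/4$ gives
\[
\risk\ge M-\tfrac14(M+\cE^\circ)\ge\tfrac34(M-\cE^\circ)=\tfrac34(1-\tau^\circ).
\]
The inequality $\min(1,\widetilde L)\ge\widetilde L-\Delta_+$ gives $\risk\ge M-\frac12\sqrt{\cE^\circ}\ge1-2\sqrt{\tau^\circ}$.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}\label{lem:small}
Let $Z$ have mean zero and variance at most $\varsigma^2$, and let $G\sim N(0,\varsigma^2)$ be independent of $Z$. Then $\E|b+Z+G|^{-1/2}\le9|b|^{-1/2}$ for all real $b$.
\end{lemma}

\begin{proof}
We may assume $\varsigma>0$ and, by scaling, $|b|=1$. For every real $z$,
\[
\E|z+G|^{-1/2}\le\E|G|^{-1/2}\le2\varsigma^{-1/2}.
\]
This settles the case $\varsigma\ge1/4$. Otherwise we split the expectation into three parts. The event $|b+Z+G|\ge1/2$ contributes at most $\sqrt2$. The event $|Z|>1/4$ contributes at most $16\varsigma^2\cdot2\varsigma^{-1/2}\le4$. On the remaining event $|G|>1/4$, where the density of $G$ is at most $1$. It contributes at most $\int_{-1/2}^{1/2}|w|^{-1/2}dw=2\sqrt2$.
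\end{proof}

\emph{The null.} Let $n_a$ be the number of indices of color $a$. Given $\sigma$ and $Y$, the $D_a$ are independent. For functions $\phi,\phi'$ with $Q$-mean zero, $\E D_a(\phi)D_a(\phi')=2n_aQ(\phi\phi')$. Expanding $g_u$ in an orthonormal product basis gives
\[
\E_0F_u^2=2^u\,\E\Big[\prod_an_a\Big]\|g_u\|^2=2^u\frac{(p)_u}{u^u}\|g_u\|^2 .
\]
Since $u^u/u!\le e^u$, we obtain $\E_0\mathsf T_g\le V_{C_0p}(g)$.

\emph{The alternative.} Condition on $Y$ and the hidden observations, and suppose that $N_g\ge1$. Then, for some $u$, the sum $N_u$ of $g_u$ over hidden $u$-subsets is at least $2^{-u}$. Fix this $u$. Let $A_a$ be the sum of $\delta_{X_j}$ over hidden $j$ of color $a$. Let $b_\sigma$ be the value of $F_u$ when every $D_a$ is replaced by $A_a$. A given $u$-set receives all $u$ colors with probability $u!/u^u$, so
\begin{equation}\label{eq:rainbow}
\E_\sigma b_\sigma=(u!/u^u)N_u .
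\end{equation}

Now fix $\sigma$ as well. The $D_a$ are independent, and given the others, $F_u=D_a(\phi)$ for a function $\phi$ with $Q$-mean zero. We can write $D_a(\phi)=A_a(\phi)+Z+G$. Here $Z$ is the contribution of the null observations of color $a$, and $G\sim N(0,n_aQ\phi^2)$ is independent of it. The variable $Z$ has mean zero and variance at most $n_aQ\phi^2$. Applying Lemma~\ref{lem:small} to one color after another gives
\[
\E\big(|F_u|^{-1/2}\mid\sigma\big)\le9^u|b_\sigma|^{-1/2}.
\]

Let $\widehat\E$ be expectation over $(\sigma,\gamma)$ with the law of $\sigma$ reweighted in proportion to $b_\sigma^2$. Then $\E_{\sigma,\gamma}F_u^2\ge(\E_\sigma b_\sigma^2)\,\widehat\E(F_u/b_\sigma)^2$. By \eqref{eq:rainbow} and convexity of $t^{-1/4}$,
\[
\mathsf T_g^{-1/4}\le(K_0^uN_u^2)^{-1/4}\,\widehat\E|F_u/b_\sigma|^{-1/2}.
\]
The reweighting does not involve the null observations. Averaging over them gives
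\[
\E\mathsf T_g^{-1/4}\le(K_0/4)^{-u/4}9^u=1.
\]
Consequently, under any alternative, $\P(\mathsf T_g\le t)\le t^{1/4}+P(N_g<1)$.

\emph{Conclusion.} Take $\varepsilon$ with $1-\tau^\circ_{C_0p}<\varepsilon\le1$; if there is none, the claim is trivial. Some degenerate $g$ has $V_{C_0p}(g)\le4\varepsilon$ and $\E_P(1-N_g)_+\le\varepsilon$ for all $P$. For $2g$ we then have $V_{C_0p}(2g)\le16\varepsilon$ and $P(N_{2g}<1)\le2\varepsilon$. Reject when $\mathsf T_{2g}>(16\varepsilon)^{4/5}$. The risk is at most $2(16\varepsilon)^{1/5}+2\varepsilon\le6\varepsilon^{1/5}$.\qed

\subsection{Proofs of Proposition~\ref{prop:boost} and Theorem~\ref{thm:main}}

On a finite product probability space, let $S_\rho$ be the Markov operator that independently keeps each coordinate with probability $\rho$ and otherwise redraws it. We use the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen (2013). It states that $\|S_\rho h\|_{s'}\ge\|h\|_s$ for positive $h$, whenever $s'<s<1$ and $\rho\le(1-s)/(1-s')$. Taking $s'=-s$, and passing to a limit for nonnegative $h\not\equiv0$, gives
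\begin{equation}\label{eq:rev}
\E(S_{1-2s}h)^{-s}\le1/\E h^s,\qquad 0<s<1/2 .
\end{equation}
In what follows the coordinates are subjects.

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
Put $\eta=1-\tau_m(n)$, $\beta=2\alpha-1$ and $C_1=8B(K+4)$. By adjusting $c$ and $C$, we may assume that $\eta\ge8/p$ and that $\delta\log p$ exceeds a large constant. Take an optimal truncation, so that $M\ge\eta$ and $\cE_m\le1$. By convexity we may take each $h_f$ invariant under permutations of the subjects. We modify this truncation in four steps.

\emph{Step 1: removing mechanisms with a strong marginal.} Put $\kappa_u=C_1u(\log p)/n$. Call $\ell\in\mathcal L_u$ strong if $\chi^2(\ell)>\kappa_u$. Write $\ell^{\otimes n}$ for the product of $\ell$ over subjects. By \eqref{eq:el1}, a strong $\ell$ has $\E_0\sqrt{\ell^{\otimes n}}\le p^{-(K+4)u}$. This bounds both the null probability of $\{\ell^{\otimes n}\ge1\}$ and the probability of its complement under the density $\ell^{\otimes n}$.

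Let $g_u$ be the indicator that $\ell^{\otimes n}\ge1$ for some strong $\ell\in\mathcal L_u$. It is symmetric, since $\mathcal L_u$ is closed under permuting arguments. By (C), $V_m(g)\le\sum_um^up^{-4u}\le p^{-2}$. If $f$ has a strong marginal, then $P_f(N_g<1)\le p^{-4}$. By \eqref{eq:pair}, such mechanisms contribute at most $p^{-4}+p^{-1}\le\eta/4$ to $M$.

Discard them, and also discard every $f$ with $\E_fh_f<\eta/4$. The remaining mechanisms contribute at least $\eta/2$ to $M$, so their prior probability is at least $\eta/2$. Condition $\pi$ on them. By nonnegativity, the new truncation satisfies
\[
c_u(m)\|L_u\|^2\le4\eta^{-2}\quad\text{for all }u .
\]
Each remaining $f$ has $\E_fh_f\ge\eta/4$. Any two marginals $\ell,\ell'$ of order $u$ of remaining mechanisms satisfy
\begin{equation}\label{eq:cross}
0\le\langle\ell,\ell'\rangle\le1+\kappa_u .
\end{equation}

\emph{Step 2: dropping subjects.} Let $L_u^{(d)}$ be the part of $L_u$ of degree $d$ in the Hoeffding decomposition over subjects, under the null. With $S_\rho$ taken under the null, put
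\[
e_u(\rho)=c_u(m)\langle L_u,S_\rho L_u\rangle=c_u(m)\sum_d\rho^d\|L_u^{(d)}\|^2 .
\]
The nonnegative function $L_u$ is at most an average of products $\ell_{f,U}^{\otimes n}$, and $S_\rho$ preserves positivity. So \eqref{eq:cross} gives
\[
e_u(\rho)\le(k^2/m)^u(1+\rho\kappa_u)^n\le(3p^{-\beta+C_1\rho})^u .
\]
At $\rho_0=\beta/(4C_1)$ this is at most $p^{-\beta u/2}$. Define $\vartheta\in(0,1]$ by $\rho_0^\vartheta=1-\delta$, and put $b=\vartheta\beta/2$. Then $b$ is at least a constant multiple of $\delta$. By H\"older's inequality,
\[
e_u(1-\delta)\le e_u(1)^{1-\vartheta}e_u(\rho_0)^\vartheta\le4\eta^{-2}p^{-bu}.
\]

Let $h'_f$ be the $P_f$-conditional expectation of $h_f$ given the first $n'$ subjects. The associated density $L_u'$ is the null conditional expectation of $L_u$ given those subjects. By permutation invariance,
\[
\|L'_u\|^2=\sum_d\frac{(n')_d}{(n)_d}\|L_u^{(d)}\|^2 .
\]
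Therefore $c_u(m)\|L'_u\|^2\le e_u(1-\delta)\le4\eta^{-2}p^{-bu}$.

\emph{Step 3: resampling under the alternative.} The sum $\cE_m$ is now small, but the mass may still be only of order $\eta$. Put $s=b/(4C_1)$ and $h''_f=S_{1-2s}h'_f$, where subjects are now redrawn from $P_f$. Let $R$ be the random set of subjects that are kept.

For fixed $R$, $f$ and $U$, the density of $(Y,X_U)$ under $\E_f(h_f'\mid R)\,P_f$ has the form
\[
G^R_{f,U}\prod_{i\notin R}\ell_{f,U}(y_i,x_{iU}).
\]
Here conditioning on $R$ means conditioning on the subjects in $R$, and $G^R_{f,U}\ge0$ depends only on those subjects. The average of $G^R_{f,U}$ over $(f,U)$ is $\E_0(L_u'\mid R)$.

Average the displayed density over $(f,U)$ and expand its squared norm. All the terms $\langle G^R_{f,U},G^R_{f',U'}\rangle$ are nonnegative. By \eqref{eq:cross}, the squared norm is thus at most $(1+\kappa_u)^{n'-|R|}\|L_u'\|^2$. Jensen's inequality over $R$ now gives
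\[
c_u(m)\|L_u''\|^2\le(1+2s\kappa_u)^{n'}c_u(m)\|L_u'\|^2\le4\eta^{-2}p^{-bu/2}.
\]

\emph{Step 4: restoring the mass.} Let $\xi=p^{-b/16}$, and use the truncation $\min(1,h''_f/\xi)$. Since $m/m'\le3C_0$, and we may assume $p^{b/8}\ge6C_0$, it has
\[
\cE_{m'}\le4\eta^{-2}\xi^{-2}\sum_{u\ge1}(3C_0p^{-b/2})^u\le4\eta^{-2}p^{-b/4}.
\]
Also $\E_f(h'_f)^s\ge\E_fh'_f\ge\eta/4$. By \eqref{eq:rev} and Markov's inequality, its missing mass is at most
\[
\max_fP_f(h_f''<\xi)\le4\xi^s/\eta=4\eta^{-1}p^{-b^2/(64C_1)},
\]
where the maximum is over the remaining mechanisms. Proposition~\ref{prop:dual} gives $\tau_{m'}(n')\le8\eta^{-2}p^{-c\delta^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\delta^2\log p$ is large. For large $n$ every $f\in\mathcal F$ has a strong marginal, so the weight system of Step 1 shows that $n^*<\infty$. The truncation $h\equiv1$ gives $\tau_p(n)\le2B^np^{-\beta}$, so $n^*$ is at least a constant multiple of $\log p$. In particular $\delta n^*\ge2$.

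If $n\le(1-\delta)n^*$, then $n\le(1-\delta/2)(n^*-1)$, and $\tau_p(n^*-1)<1/2$. Proposition~\ref{prop:boost} bounds both $\tau_p(n)$ and $\tau_{p/3}(n)$ by $Cp^{-c\delta^2}$. Part 1 follows from $\tau^\circ\le\tau$ and Theorem~\ref{thm:lower}.

If $n\ge(1+\delta)n^*$, then $n^*\le(1-\delta/2)n$, and $\tau_p(n^*)\ge1/2$. Proposition~\ref{prop:boost} gives $(1-\tau_{C_0p}(n))^2\le Cp^{-c\delta^2}$. By Proposition~\ref{prop:dual}, $\tau_{C_0p}-\tau^\circ_{C_0p}\le4p^{-\beta}$. Part 2 follows from Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sandwich}}

From now on $\mathcal F=\{f\}$. The first part of the next lemma is a fractional moment bound in the style of Gallager (1965).

\begin{lemma}\label{lem:two}
{\rm(i)} For any $s_1,\dots,s_k\in[0,1]$, writing $u=|U|$,
\[
\tau_p(n)\le\sum_{\varnothing\ne U\subset[k]}(k/p)^{us_u}\big(\E_0\ell_U^{1+s_u}\big)^n .
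\]
{\rm(ii)} Suppose that permuting the covariate arguments of $\ell_U$ produces $a_U$ distinct functions. Let $t\ge\log(a_Up^u/u!)$ with $t\to\infty$. If $nI_U\ge(1+\delta)t$ for a fixed $\delta>0$, then $\tau_p(n)\to1$.
\end{lemma}

\begin{proof}
(i) Let $\bar L_u$ be the densities for $h\equiv1$. Put $w_u=(k)_up^{-u}\bar L_u$, and use the truncation $h=\mathbf 1\{N_w\le1\}$. Since $L_u\le\bar L_u$, the identity in \eqref{eq:pair} gives $\cE_p\le\E_fhN_w$. Therefore
\[
\tau_p(n)\le\E_f\min(1,N_w)\le\sum_u\binom ku\E_0\bar L_uw_u^{s_u}\le\sum_u\binom ku(k/p)^{us_u}\E_0\bar L_u^{1+s_u}.
\]
Apply Jensen's inequality to the average $\bar L_u$.

(ii) Let $g_u$ be the indicator that one of the $a_U$ versions of $\ell_U^{\otimes n}$ exceeds $e^{(1+\delta/2)t}$, and set the other weights to zero. Markov's inequality gives $V_p(g)\le e^{-\delta t/2}$. Under $P_f$, $\log\ell_U^{\otimes n}$ has mean $nI_U$ and, by \eqref{eq:el1}, variance at most $2BnI_U$. Hence $P_f(N_g\ge1)\to1$.
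\end{proof}

For the upper bound in Proposition~\ref{prop:sandwich}, apply (ii) to the minimizing $U$ with $t=u\log p$. For the lower bound, let $n\le an_0$ with $a<c_{\alpha,B}$ fixed. By (i) and \eqref{eq:el2},
\[
\tau_p(n)\le\sum_{u\ge1}p^{\,u\{1-\alpha-\alpha s+as(1+B^2s)\}},
\]
which tends to zero for a suitable $s$. Finally, $c_{\alpha,B}\to1$ as $\alpha\to1$.\qed

\subsection{Proof of Theorem~\ref{thm:hom}}

Fix $\delta\in(0,1)$. Write $\chi^2=\chi^2(\ell_{[k]})\le B$ and $d_j=\ell_j-1$. Under the null, the $d_j$ all have the same law. Given $y$, they are independent and centered. We only need $n\le3\nsc$, and for such $n$ the bound \eqref{eq:el1} gives
\begin{equation}\label{eq:budget}
n\chi^2/k\le6B\log p .
\end{equation}

Homogeneity has three consequences. Writing $\ell_U=1+\sum_{j\in U}d_j+R_U$,
\begin{equation}\label{eq:sym}
I_U\le\frac uk I,\qquad \|d_1\|^2\le\frac{\chi^2}k,\qquad \|R_U\|\le\frac{2u}k\chi .
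\end{equation}
For the first, the chain rule and independence of the covariates give
\[
I_U\le\sum_{j\in U}I(y;x_j\mid x_1,\dots,x_{j-1}).
\]
Average this over the transitive permutation group that leaves $U\mapsto I_U$ invariant. For the other two, use the Hoeffding decomposition of $\ell_{[k]}$ given $y$. The second bound is Bessel's inequality. The norms of the components are invariant under permutations of all arguments in case (a), and within each half in case (b). For a set $J$ with $|J|\ge2$, the fraction of its orbit that lies inside $U$ is at most $(2u/k)^2$. This gives the third bound.

\begin{lemma}\label{lem:add}
For every $\varepsilon>0$ there is $\varepsilon_1>0$, depending only on $\varepsilon$ and $B$, such that for all $s\in[0,1]$ and $1\le u=|U|\le\varepsilon_1k$,
\[
\log\E_0\ell_U^{1+s}\le u\Lambda(s)+\varepsilon u\chi^2/k .
\]
\end{lemma}

\begin{proof}
Let $\Phi(t)=(1+t)^{1+s}-1-(1+s)t$. Then $0\le\Phi(t)\le t^2$ and $\E_0\ell_U^{1+s}=1+\E_0\Phi(\ell_U-1)$. The ratio $\Phi(t)/t^2$ is jointly continuous in $(s,t)\in[0,1]\times[-1,B]$. Smoothing this ratio gives a function $\Psi$ on $\mathbb R$ with $\Psi(0)=\Psi'(0)=0$ and
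\[
\Phi(t)\le\Psi(t)\le\Phi(t)+\varepsilon t^2/3\quad\text{on }[-1,B].
\]
Its second and third derivatives are bounded by a constant $C'$ depending only on $\varepsilon$ and $B$.

Put $G=\sum_{j\in U}d_j$ and $G_j=\sum_{i\in U,\,i<j}d_i$. First,
\[
\E_0\Psi(G+R_U)\le\E_0\Psi(G)+C'\|R_U\|(\|G\|+\|R_U\|).
\]
Second, Taylor's formula gives
\[
\Psi(G_j+d_j)-\Psi(G_j)-\Psi'(G_j)d_j-\Psi(d_j)\le\tfrac12C'|G_j|d_j^2 .
\]
We have $\E_0(|G_j|\mid y)\le\sqrt B\|G\|\le B\sqrt{\varepsilon_1}$. Take expectations given $y$ and sum over $j$. Together with \eqref{eq:sym}, these bounds give
\[
\E_0\Phi(\ell_U-1)\le u\,\E_0\Phi(d_1)+\big(\varepsilon/3+C''\sqrt{\varepsilon_1}\big)u\chi^2/k,
\]
where $C''$ depends only on $\varepsilon$ and $B$. Finally,
\[
\E_0\Phi(d_1)=e^{\Lambda(s)}-1\le\Lambda(s)+\|d_1\|^4\le\Lambda(s)+B\varepsilon_1\chi^2/k,
\]
because $1/k\le\varepsilon_1$. Choose $\varepsilon_1$ small.
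\end{proof}

Put $\Gamma(s)=k(k/p)^se^{n\Lambda(s)}$ and $\Gamma=\min_{0\le s\le1}\Gamma(s)$. We claim that, for some $c'=c'(\alpha,B,\delta)>0$,
\begin{equation}\label{eq:Gamma}
n\le(1-\delta)\nhc\ \Rightarrow\ \Gamma\le p^{-c'},\qquad n\ge(1+\delta)\nhc\ \Rightarrow\ \Gamma\ge p^{c'} .
\end{equation}
If $\nhc=\infty$, take $s=1$. Otherwise let $s_0=(1-\alpha)/\alpha$. By \eqref{eq:el1} and \eqref{eq:el2}, $\Lambda(s)\ge s\Lambda(1)/(2B)$. Also $\nhc\Lambda(1)\ge(2\alpha-1)\log p$. So $\nhc\Lambda(s)$ is at least a constant multiple of $\log p$ for $s\ge s_0/2$.

By the definition of $\nhc$, we have $\log\Gamma(s)\ge(n-\nhc)\Lambda(s)$, with equality at the maximizing $s$, which exceeds $s_0$. For $s<s_0/2$ we have $\Gamma(s)\ge p^{(1-\alpha)/2}$. This proves \eqref{eq:Gamma}.

\emph{Lower bound.} Let $n\le(1-\delta)\min(\nhc,\nsc)$, and apply Lemma~\ref{lem:two}(i). Take $\varepsilon=c'/(12B)$ in Lemma~\ref{lem:add}. For $u\le\varepsilon_1k$, let $s_u$ minimize $\Gamma(s)$. By \eqref{eq:budget}, these terms sum to at most
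\[
\sum_{u\ge1}(\Gamma p^{6B\varepsilon})^u\le\sum_{u\ge1}p^{-c'u/2}\to0.
\]
For $u>\varepsilon_1k$, take $s_u=s=\delta/(2B^2)$. By \eqref{eq:el2} and \eqref{eq:sym},
\[
n\log\E_0\ell_U^{1+s}\le(1-\delta/2)\,s\alpha u\log p .
\]
These terms sum to at most $2^kp^{-\delta s\alpha\varepsilon_1k/2}\to0$. Hence $\tau_p(n)\to0$, and $n<n^*$ for large $p$.

\emph{Upper bound.} Apply Lemma~\ref{lem:two}(ii) with $U=[k]$, $a_U\le2^k$ and $t=k\log(2ep/k)$. This gives $n^*\le(1+o(1))\nsc$. It remains to treat the case $\nhc<\nsc$, and we take $n=\lceil(1+\delta)\nhc\rceil$.

Let $J$ be $[k]$ in case (a) and its first half in case (b). For $j\in J$, put
\[
Z_j=\frac kp\prod_{i=1}^n\ell_1(y_i,x_{ij}).
\]
Use the weight $g_1(Y,X_j)=\min(1,Z_j)$, with all other weights zero. Let $N=\sum_{j\in J}\min(1,Z_j)\le N_g$ and $\bar N=\E_fN$. Then
\[
V_p(g)\le p\,\E_0Z_1g_1=k\,\E_fg_1\le2\bar N .
\]

We first bound $\bar N$ from below. Let $s$ minimize $\Gamma(s)$, and let $\widehat\E$ be expectation under $P_f$ reweighted in proportion to $Z_1^s$. Then
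\[
k\,\E_f\min(1,Z_1)=\Gamma\,\widehat\E\min(Z_1^{-s},Z_1^{1-s}).
\]
Under the reweighted law, $\log Z_1$ has mean $(\log\Gamma)'(s)$. This mean is zero if $0<s<1$, nonnegative if $s=0$, and nonpositive if $s=1$. By \eqref{eq:el1} and \eqref{eq:budget}, the variance is at most $Bn\|d_1\|^2=O(\log p)$. In each case, Chebyshev's inequality shows that $\min(Z_1^{-s},Z_1^{1-s})\ge e^{-O(\sqrt{\log p})}$ with probability at least $1/2$. Thus $\bar N\ge\Gamma p^{-o(1)}$.

Next we bound the second moment. We have
\[
\E_fN^2\le\bar N+k^2(k/p)^{2s}\big(\E_0\,\ell_{\{1,2\}}\ell_1^s\ell_2^s\big)^n .
\]
Put $W=\ell_{\{1,2\}}-\ell_1\ell_2=R_{\{1,2\}}-d_1d_2$. Given $y$, it is degenerate in both covariates. We have $\|d_1d_2\|\le\sqrt B\chi^2/k$, so \eqref{eq:sym} gives $\|W\|=O(1/k)$. Since $|t^s-1|\le|t-1|$,
\[
|\E_0W\ell_1^s\ell_2^s|=|\E_0W(\ell_1^s-1)(\ell_2^s-1)|\le\|W\|\,\|d_1d_2\|=O(\chi^2/k^2).
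\]
Moreover,
\[
\E_0(\ell_1\ell_2)^{1+s}=e^{2\Lambda(s)}+\operatorname{Var}\E_0(\Phi(d_1)\mid y)\le e^{2\Lambda(s)}+\|d_1d_2\|^2 .
\]
By \eqref{eq:budget}, $n\chi^2/k^2\to0$. Hence $\E_fN^2\le\bar N+(1+o(1))\Gamma^2\le p^{o(1)}\bar N^2$.

The Paley--Zygmund inequality gives $P_f(N\ge\bar N/2)\ge p^{-o(1)}$. Using the weight $2g/\bar N$ in \eqref{eq:tau}, together with \eqref{eq:Gamma}, we get
\[
\tau_p(n)\ge p^{-o(1)}-2/\bar N=p^{-o(1)}.
\]
By part 1 of Theorem~\ref{thm:main}, $n>(1-\delta)n^*$ for large $p$. Since $\delta$ is arbitrary, $n^*\le(1+o(1))\nhc$.\qed

\subsection{Proof of Corollary~\ref{cor:rare}}

The mechanism is homogeneous of type (b), with $q=1/2$. The signed sum of the causal covariates converges in total variation to $\zeta$, with or without its first term. Hence $I\to I_\infty>0$, and $\P_f(y=1\mid x_1=1)=(1+v_k)/2$ with $v_k\to v$. By symmetry of $\zeta$ and monotonicity of $\theta$, we have $v\ge\P(\zeta=0)(2\theta(A)-1)>0$.

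Thus $\ell_1=1\pm v_k$ when $x_1=1$. Since $\E_0(\ell_1\mid y)=1$, we have $\ell_1=1+O(1/k)$ when $x_1=0$. Using $0\le\Phi(t)\le t^2$, we find that
\[
\Lambda(s)=\frac\lambda k\big(\varphi_s(v)+o(1)\big)
\]
uniformly in $s$. Only $s\ge(1-\alpha)/\alpha$ matters in the definition of $\nhc$, and there $\varphi_s(v)$ is bounded away from zero. Apply Theorem~\ref{thm:hom} and multiply by $\lambda/k$.\qed

\end{document}
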